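\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\hO{\widehat{\mathcal{O}}}
\def\wt{\widetilde}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\SO{\operatorname{SO}}
\def\Hom{\operatorname{Hom}}
\def\Nrd{\operatorname{Nrd}}
\def\Ind{\operatorname{Ind}}
\def\diag{\operatorname{diag}}

\title{A $p$-adic Labesse--Langlands transfer for central morphisms}
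\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $p$-adic Labesse--Langlands transfer for every central morphism of connected reductive groups over a number field that are quasi-split above $p$. It is defined on the entire, possibly non-reduced, eigenvariety, and its construction needs neither classical points nor multiplicity formulas. For the norm one group of a definite quaternion algebra, and for $\SL_2$ over totally real and CM fields, we describe the fibres of the transfer and the local rings of its reduced target at every point. For a definite quaternion algebra over $\Q$ the target is the quotient of the source by twisting, with certain pairs of points glued transversally.
\end{abstract}
\maketitle

\section{Introduction}

A homomorphism $f:G\to\wt G$ of connected reductive groups is called \emph{central} if it induces an isogeny of derived groups. The basic example is $\SL_2\subset\GL_2$. The corresponding Langlands transfer goes from $\wt G$ to $G$ and is given by restriction. As Labesse and Langlands \cite{LL} showed, a restriction breaks up into an $L$-packet whose members need not all be automorphic. Since eigenvarieties interpolate systems of Hecke eigenvalues $p$-adically, two questions arise. Does the transfer extend to a morphism of eigenvarieties? If $G\subset\wt G$, does this morphism identify the target with the quotient of the source by twisting?

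Ludwig \cite[Theorem 5.7]{Lu} answered the first question when $\wt G$ is the unit group of a definite quaternion algebra over $\Q$ and $G$ is its norm one subgroup. She uses the multiplicity formulas of \cite{LL} to define a map on a dense set of classical points, and interpolates it to a morphism of reduced eigenvarieties. For general groups one has no such formulas, and classical points need not be dense.

In this paper we answer the first question for all central morphisms by restricting overconvergent cohomology classes directly. There are three points to deal with. A class may vanish on the components of the locally symmetric space that come from $G$. The map of weight spaces need not be flat. Finally, global units can obstruct the surjectivity of the transfer. We then turn to the second question for quaternion algebras. Here the answer is negative, and in Ludwig's setting we determine the form that the failure takes.

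The general interpolation theorems of Hansen \cite{Ha} and Johansson--Newton \cite{JN2} start from a classical transfer and produce a morphism on the reduced Zariski closure of a set of classical points. The work closest to ours is that of Johansson and Ludwig \cite{JL}, which continues \cite{Lu2}. They treat $\SL_2$ and its inner forms over totally real fields, in a neighbourhood of a cuspidal classical point of cohomological weight that satisfies a regularity condition at $p$, with further conditions if the field is not $\Q$. There they relate the $\SL_2$-eigenvariety to a quotient of the $\GL_2$-eigenvariety, and they find that extra branches appear when both $\alpha$ and $-\alpha$ are refinements. Theorems B and C below are global and make no assumption on the point.

\subsection{Overview of the results}
Let $f:G\to\wt G$ be a central morphism over a number field $F$, and assume that the groups are quasi-split at all places above $p$. Let $K$ and $\wt K$ be tame levels with $f(K)\subset\wt K$, hyperspecial outside a finite set $S$. There are natural maps $\lambda:\cH\to\wt\cH$ of Hecke algebras and $\mu:\wt\W\to\W$ of weight spaces. Following \cite{Lu}, a morphism of eigenvarieties $\zeta:\wt\D\to\D$ is a \emph{$p$-adic Langlands transfer} if both of the squares
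\begin{equation}\label{squares}
\xymatrix{\wt\D\ar[r]^\zeta\ar[d]&\D\ar[d]\\ \wt\W\ar[r]^\mu&\W}
\qquad\qquad
\xymatrix{\cH\ar[r]^\lambda\ar[d]&\wt\cH\ar[d]\\ \cO(\D)\ar[r]^{\zeta^*}&\cO(\wt\D)}
\end{equation}
are commutative. We let $\wt\D$ be the eigenvariety of tame level $\wt K$, built from overconvergent cohomology in all degrees, without passing to the reduced space. In Section \ref{levels} we write down finitely many $\wt G(\A_f^p)$-conjugates of $K$, including $K$ itself, and we let $\D$ be the union of their eigenvarieties.

\begin{thmA}[Theorems \ref{main} and \ref{image}]
There is a unique $p$-adic Langlands transfer $\zeta:\wt\D\to\D$. It preserves classical points, and the induced morphism $\wt\D\to\D\times_\W\wt\W$ is finite.

If $f$ is injective, then for every $K$ one can choose $S$ and $\wt K$, with $\wt K\cap G(\A_f^p)=K$, such that $\zeta$ is surjective and $\cO_\D\to\zeta_*\cO_{\wt\D}$ is injective.
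\end{thmA}

In Ludwig's setting the last conclusion holds for every $\wt K$, so $\D$ is the smallest possible target.

Now let $\wt G=B^\times$, for a quaternion algebra $B/F$ split above $p$, and let $G$ be the norm one subgroup. Take any $K$, choose $\wt K$ as in Section \ref{twists}, and pass to reduced spaces. Every point of $\wt\D$ has a twist in a closed subspace $\wt\D^\circ$ on which the central character is locally constant. The twists that preserve $\wt\D^\circ$ form a finite group $H$. We obtain a finite surjective morphism
\[\bar\zeta:\cQ:=\wt\D^\circ/H\longrightarrow\D .\]
In the cases of the next theorem a point of $\wt\D^\circ$ is determined by a pair $(\rho,\delta)$, where $\rho$ is a two-dimensional Galois representation and $\delta$ is a character of $(F\otimes\Q_p)^\times$.

\begin{thmB}[Theorems \ref{local} and \ref{birational}]
Assume that $B$ is totally definite, or that $B=M_2(F)$ with $F$ totally real or CM. Let $(\rho,\delta)$ be any point of $\wt\D^\circ$, let $y$ be its image, and let $P$ be the set of points of the form $(\rho,\delta\eta)$ with $\eta^2=1$. Then the fibre of $\wt\D^\circ$ above $y$ is $H\cdot P$, and
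\[\hO_{\D,y}=(A^\flat)^{H_\rho}.\]
Here $H_\rho$ is the group of self-twists of $\rho$, and $A^\flat\subset\prod_{x\in P}\hO_{\wt\D^\circ,x}$ is topologically generated by the Galois traces and the values of $\delta^2$. It surjects onto each factor. In particular $\bar\zeta$ is an isomorphism near $y$ if $|P|=1$.

If $B$ is totally definite, then $\bar\zeta$ is an isomorphism outside an explicit analytic subset of codimension at least $\min_{v\mid p}[F_v:\Q_p]$.
\end{thmB}

\begin{thmC}[Theorem \ref{nodes}]
Let $B$ be definite over $\Q$. Then $\D$ is obtained from $\cQ$ by gluing pairs of points transversally. Every algebraic automorphic representation $\pi$ of tame level $\wt K$ without complex multiplication, for which $\pi_p$ is a principal series with an $L$-packet of size two, gives such a pair and an ordinary double point of $\D$. Any other pair comes, up to twist, from a classical cusp form of weight one.
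\end{thmC}

For $F\neq\Q$ we do not determine explicitly how the branches in Theorem B intersect. For general groups even the birationality can fail (Remark \ref{torus}).

Several ideas are taken from earlier work. Restriction along central morphisms is classical for complex automorphic forms \cite{LL,LS}. That overconvergent cohomology for $\SL_2$ is a summand of that for $\GL_2$ is used in \cite{JL}. From the same paper we take the use of the invariant theory of $\PGL_2=\SO_3$, of triangulations to study fibres, and of the constancy of classical multiplicities. Chevalley's theorem enters as it does in \cite[1.15]{De}, and the transversality of two refinements is familiar from the infinite fern \cite{Ch2}.

\subsection{Outline of paper}
Section 2 compares Hecke algebras and weight spaces, and Section 3 recalls the eigenvarieties. Theorems A, B and C are proved in Sections 4, 5 and 6.

\subsection{Notation}
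We write $\A_f$ for the finite adeles of $F$, and $F_p=F\otimes\Q_p$. Rigid spaces are defined over a finite extension $E$ of $\Q_p$, which we enlarge freely. In particular, points at which we take completed local rings are assumed to be $E$-rational. A tame level is a compact open subgroup $\prod_{v\nmid p}K_v$. Class field theory sends uniformizers to geometric Frobenius elements, and $\epsilon$ is the cyclotomic character.

\section{Preliminaries on central morphisms, Hecke algebras and weight spaces}

\subsection{Central morphisms}
Keep $f$, $K$, $\wt K$ and $S$ as above, with $S$ containing the places above $p$. The two groups have the same adjoint group $G^{\rm ad}$ and the same simply connected cover $G^{\rm sc}$ of the derived group. Their centres satisfy $f^{-1}(\wt Z)=Z$. The commutator map of $\wt G$ factors through $G^{\rm sc}$, so $f(G(\A_f))$ contains all commutators of $\wt G(\A_f)$. The group $\wt G$ acts on $G$ through $G^{\rm ad}$. We write this action as $x\mapsto{}^gx$, so that $f({}^gx)=gf(x)g^{-1}$.

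Choose a Borel subgroup $TN$ of $G_{F_p}$, with opposite $T\bar N$, and let $\wt T$ be the maximal torus containing $f(T)$. We identify $N$ and $\bar N$ with their images in $\wt G$. The Bruhat decomposition gives
\begin{equation}\label{bruhat}
\wt G(F_p)=f(G(F_p))\,\wt T(F_p).
\end{equation}
Fix an alcove in the apartment of $T$ in the common reduced building. Let $N_0\subset N(F_p)$ and $\bar N_0\subset\bar N(F_p)$ be its fixers, and let $T_0\subset T(F_p)$ and $\wt T_0\subset\wt T(F_p)$ be the maximal compact subgroups. Our Iwahori subgroups are
\[I=\bar N_0T_0N_0,\qquad \wt I=\bar N_0\wt T_0N_0 .\]
Let $T^+$ be the monoid of all $t\in T(F_p)$ with $|\alpha(t)|\geq1$ for all roots $\alpha$ in $N$, and define $\wt T^+$ likewise. Such $t$ satisfy $t^{-1}N_0t\subset N_0$ and $t\bar N_0t^{-1}\subset\bar N_0$. Fix an element $t_0$ of the corresponding torus of $G^{\rm sc}$ for which all these inequalities are strict, and denote its images by the same letter. Every element of $\wt T^+$ divides a power of $t_0$, and $\wt T^+$ generates $\wt T(F_p)$.

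\subsection{Hecke algebras}
\begin{lem}\label{cosets}
For $v\notin S$ and $a\in G(F_v)$, the map $f$ induces a bijection $K_vaK_v/K_v\to\wt K_vf(a)\wt K_v/\wt K_v$.
\end{lem}
\begin{proof}
The groups $K_v$ and $\wt K_v$ fix the same vertex of the reduced building. By the Cartan decomposition we may assume that $a$ lies in the torus $T_v$ of an apartment through this vertex. The group $\wt K_v$ is generated by its root subgroups and $\wt T_v(\cO_v)$, so $\wt K_v=f(K_v)\wt T_v(\cO_v)$. This gives surjectivity. If $k\in K_v$ and $f(a^{-1}ka)\in\wt K_v$, then $a^{-1}ka$ is a compact element that fixes the vertex, so it lies in $K_v$. This gives injectivity.
\end{proof}

Define $\lambda_v(\mathbf 1_{K_vaK_v})=\mathbf 1_{\wt K_vf(a)\wt K_v}$. By the lemma, $\lambda_v$ sends a bi-invariant function $\sum\mathbf 1_{a_iK_v}$ to $\sum\mathbf 1_{f(a_i)\wt K_v}$. So it is a ring homomorphism. Taking the $a_i$ in a Borel subgroup shows that it commutes with the Satake transforms. It is therefore the map induced by ${}^L\wt G\to{}^LG$, and it generalizes that of \cite[\S2.2]{Lu}. Put
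\[\cH=E[T^+]\otimes{\bigotimes}'_{v\notin S}\cH_E(G(F_v),K_v),\]
and define $\wt\cH$ similarly. We write $U_t$ for the element given by $t$, and $u=U_{t_0}$. The maps $\lambda_v$ and $U_t\mapsto U_{f(t)}$ define $\lambda:\cH\to\wt\cH$.

\subsection{Weight spaces}
Let $Z_K=Z(F)\cap KI$, and let $\bar Z_K$ be the closure of its image in $T_0$. Define $Z_{\wt K}\subset\wt Z(F)$ and $\bar Z_{\wt K}\subset\wt T_0$ in the same way. The weight spaces are
\[\W=\Hom(T_0/\bar Z_K,\Gm),\qquad\wt\W=\Hom(\wt T_0/\bar Z_{\wt K},\Gm),\]
and $f$ induces $\mu:\wt\W\to\W$. Replacing $K$ by ${}^gK$ does not change $\W$.

\begin{lem}\label{weights}
If $T_0/\bar Z_K\to\wt T_0/\bar Z_{\wt K}$ has finite kernel, then $\mu$ is smooth. This is the case if $G$ is semisimple. If the kernel is trivial, then $\mu$ is also surjective.
\end{lem}
\begin{proof}
If the kernel is finite, $\mu$ is a homomorphism of smooth rigid groups that is surjective on Lie algebras. The kernel is contained in the image of $T_0\cap Z(F_p)$, which is finite for semisimple $G$. Finally, a continuous $\overline\Q_p^\times$-valued character of a closed subgroup of a compact abelian $p$-adic Lie group extends to the whole group.
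\end{proof}

\section{Eigenvarieties}

\subsection{Overconvergent cohomology}
Let $R$ be a reduced affinoid algebra with a morphism $\operatorname{Sp}R\to\W$, given by a character $\kappa:T_0\to R^\times$. Let $V_R$ be the module of locally analytic functions $b:I\to R$ with $b(\bar ntx)=\kappa(t)b(x)$ for $\bar n\in\bar N_0$ and $t\in T_0$. The group $I$ acts by right translation. We identify $V_R$ with the locally analytic functions on $N_0$, and let $t\in T^+$ act by $(t*b)(n)=b(t^{-1}nt)$.

If $R$ lies over $\wt\W$, then the module $V_R$ for $\wt G$, restricted to $I$ and $T^+$, is the module $V_R$ for $G$. We therefore use one symbol for both.

Let $X$ be the symmetric space of $G^{\rm ad}(F\otimes\mathbb R)^\circ$, and let $G(F)_+$ be the subgroup of $G(F)$ that maps into this identity component. Write $C^\bullet(X,V_R)$ for the singular cochains. Let $C^\bullet(K,V_R)$ be the complex of functions $\phi:G(\A_f)\to C^\bullet(X,V_R)$ such that
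\[\phi(\gamma xk)=\gamma\,k_p^{-1}\phi(x)\qquad(\gamma\in G(F)_+,\ k\in KI),\]
where $\gamma$ acts on $X$ and $k_p$ acts on $V_R$. Denote its total cohomology by $H^*(K,V_R)$. The algebra $\cH$ acts on the complex: for $h=\sum\mathbf 1_{a_iK_v}$ and $t\in T^+$,
\begin{equation}\label{hecke}
(h\phi)(x)=\sum_i\phi(xa_i),\qquad
(U_t\phi)(x)=\sum_{\bar n\in\bar N_0/t\bar N_0t^{-1}}\bar n\,\big(t*\phi(x\bar nt)\big).
\end{equation}
For $t\in T_0$ we have $U_t=\kappa(t)^{-1}$. If $g\in\wt G(\A_f^p)$, we let $\cH$ act in level ${}^gK$ by using ${}^ga_i$ in place of $a_i$.

We use the following standard consequence of the compactness of $u$ on a Borel--Serre complex; see \cite[\S\S2--4]{Ur} and \cite[\S\S2.3, 3.1]{Ha}. A level that is not neat is handled by taking invariants under a finite group.

\begin{prop}\label{slopes}
Let $h\in\Q$. Every point of $\W$ has an affinoid neighbourhood $U$ such that, for all $R$ over $U$, there is a slope decomposition
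\[H^*(K,V_R)=H^*(K,V_R)_{\leq h}\oplus H^*(K,V_R)_{>h}\]
for $u$. Such decompositions are respected by $R[u]$-linear maps and by the base change maps in $R$. The first summand is finite over $R$, it commutes with flat base change, and $u$ acts invertibly on it.
\end{prop}

All $U_t$ are invertible on the first summand, since they divide powers of $u$.

\subsection{The eigenvariety of a family of levels}
Let $\mathcal V\to\W$ be a morphism from a smooth rigid space, and let $z$ be the coordinate on $\Gm$. For an affinoid open $\Omega\subset\mathcal V\times\Gm$, let $\cM_{\mathcal V}(K)(\Omega)$ be the cohomology of the cone of $u-z$ on $C^\bullet(K,V_{\cO(\Omega)})$. By Fredholm theory this cone is a perfect complex that commutes with base change. So $\cM_{\mathcal V}(K)$ is a coherent sheaf with an action of $\cH$.

Let $\operatorname{Sp}R\subset\mathcal V$ be an affinoid open as in Proposition \ref{slopes}. Where $v_p(z)\leq h$, the operator $u-z$ is invertible on the part of slope $>h$. On this region $\cM_{\mathcal V}(K)$ is thus the sheaf attached to $H^*(K,V_R)_{\leq h}$, with $z$ acting as $u$. This is the usual description of the sheaf.

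\begin{defn}
Let $(K_j)$ be a finite family of conjugates ${}^gK$, and let $\cM=\bigoplus_j\cM_\W(K_j)$. The eigenvariety of $(K_j)$ is the relative spectrum over $\W\times\Gm$ of the image of $\cH\otimes\cO_{\W\times\Gm}$ in $\mathcal End(\cM)$.
\end{defn}

For a dominant algebraic weight $\kappa$, the algebraic representation $W_\kappa$ of highest weight $\kappa$ is a submodule of $V_E$. A point of weight $\kappa$ is \emph{classical} if its eigenvalues occur in some $H^*(K_j,W_\kappa)$. For locally algebraic weights one uses the locally algebraic vectors of $V_E$ instead.

\begin{rem}\label{dual}
For a definite quaternion algebra over $\Q$ the space $X$ is a point, and the reduced eigenvariety is the one of \cite{Lo} and \cite{Lu}. To obtain the eigenvarieties of \cite{Ha}, replace $V_R$ by the dual module of distributions, $T^+$ by its inverse, and $\bar N_0$ by $N_0$ in \eqref{hecke}. Everything up to the end of Section \ref{galois} holds for either choice, with the same proofs.
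\end{rem}

\section{$p$-adic Langlands functoriality}

\subsection{Compatible tame levels}\label{levels}
The quotient
\[J=\wt G(\A_f)\big/\wt G(F)_+\,f(G(\A_f))\,\wt K\wt I\]
is an abelian group, and it is finite by the finiteness of class numbers. By \eqref{bruhat} we can write each $j\in J$ as
\[j=[g_j][t_j],\qquad g_j\in\wt G(\A_f^p),\quad t_j\in\wt T^+ .\]
Fix such elements, with $g_1=t_1=1$, and put $K_j={}^{g_j}K$. Let $\D$ be the eigenvariety of $(K_j)_{j\in J}$, with sheaf $\cM$. Let $\wt\D$ be the eigenvariety of $\wt K$, with sheaf $\wt\cM$.

\subsection{Restriction of cochains}
Let $R$ lie over $\wt\W$. We have $C^\bullet(\wt K,V_R)=\bigoplus_{j\in J}C_j$, where $C_j$ consists of the cochains supported on the coset $j$. The operator $U_t$ maps $C_j$ to $C_{j[t]^{-1}}$. In particular $u$ preserves each $C_j$. For $g\in\wt G(\A_f^p)$ put
\[(r_g\phi)(x)=\phi(f(x)g).\]

\begin{lem}\label{restrict}
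This defines an $\cH$-equivariant map of complexes $r_g:C^\bullet(\wt K,V_R)\to C^\bullet({}^gK,V_R)$. There is an $R$-linear map of complexes $s_g$ in the other direction, compatible with base change, such that $s_gr_g$ is the projection onto $C_{[g]}$.
\end{lem}
\begin{proof}
We have $f(x\,{}^ga)g=f(x)gf(a)$ and $g_p=1$. So $r_g\phi$ has level ${}^gK$. Equivariance outside $S$ follows from Lemma \ref{cosets}. At $p$, the sums in \eqref{hecke} for $t$ and for $f(t)$ run over the same set.

Choose $x_i\in G(\A_f)$ such that the elements $y_i=f(x_i)g$ are representatives of the double cosets in $\wt G(F)_+\backslash[g]/\wt K\wt I$. Put
\[\wt\Delta_i=\wt G(F)_+\cap y_i\wt K\wt Iy_i^{-1},\qquad\Delta_i=G(F)_+\cap x_i\,({}^gK)I\,x_i^{-1}.\]
Let $\gamma\in\wt\Delta_i$ act on $X$ naturally and on $V_R$ through $(y_i^{-1}\gamma y_i)_p$. Evaluation at the $y_i$ identifies $C_{[g]}$ with $\bigoplus_iC^\bullet(X,V_R)^{\wt\Delta_i}$.

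Both $\Delta_i$ and $\wt\Delta_i$ have arithmetic image in $G^{\rm ad}(F)$ \cite[\S8]{Bo}. Hence $f(\Delta_i)Z_{\wt K}$ has finite index in $\wt\Delta_i$. The group $Z_{\wt K}$ acts trivially, by the definition of $\wt\W$. For $\phi'\in C^\bullet({}^gK,V_R)$ the cochain $\phi'(x_i)$ is fixed by $f(\Delta_i)$. Let $s_g\phi'\in C_{[g]}$ be the element whose value at $y_i$ is the average of $\phi'(x_i)$ over $\wt\Delta_i/f(\Delta_i)Z_{\wt K}$. This has the required properties.
\end{proof}

The classes $[g_j]$ alone are not required to exhaust $J$. We reach the other summands by Hecke operators at $p$, and define the $\cH$-equivariant map
\[r=(r_{g_j}\circ U_{t_j})_j:\ C^\bullet(\wt K,V_R)\longrightarrow\bigoplus_jC^\bullet(K_j,V_R).\]

\begin{prop}\label{split}
Suppose that $R$ and $h$ are as in Proposition \ref{slopes} for $\wt K$ and for all $K_j$. Then
\[r:H^*(\wt K,V_R)_{\leq h}\to\bigoplus_jH^*(K_j,V_R)_{\leq h}\]
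has an $R$-linear left inverse that is compatible with base change in $R$.
\end{prop}
\begin{proof}
Let $e$ be the projection of $H^*(\wt K,V_R)$ onto its part of slope $\leq h$. This part is graded by $J$, because $u$ preserves the grading. Put $s((c_j)_j)=\sum_jU_{t_j}^{-1}e\,s_{g_j}(c_j)$. For $c$ of slope $\leq h$, the class $s_{g_j}r_{g_j}U_{t_j}c$ is the $[g_j]$-component of $U_{t_j}c$. This is $U_{t_j}$ applied to the $j$-component of $c$. So $sr(c)=c$.
\end{proof}

\subsection{Construction of the transfer}
The morphism $\mu$ need not be flat, as the example $\GL_2\to\PGL_2$ shows. Nevertheless finite slope cohomology commutes with base change along it.

\begin{prop}\label{basechange}
For each $j$ the natural map $(\mu\times1)^*\cM_\W(K_j)\to\cM_{\wt\W}(K_j)$ is an isomorphism.
\end{prop}
\begin{proof}
Choose a tame level for $G^{\rm sc}$ that maps into $K_j$, and let $\W^{\rm sc}$ be its weight space. Let $(L_i)$ be the family of levels that Section \ref{levels} attaches to $G^{\rm sc}\to G$ and $K_j$.

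We check the assertion on stalks. Fix $h$ and a point of $\wt\W$. Choose small affinoid neighbourhoods of this point and of its images in $\W$ and $\W^{\rm sc}$, with rings $R_0\to R\to\wt R$, such that Proposition \ref{slopes} applies to $K_j$ and to all $L_i$. We must show that
\[H^*(K_j,V_R)_{\leq h}\otimes_R\wt R\to H^*(K_j,V_{\wt R})_{\leq h}\]
is bijective. By Proposition \ref{split} for $G^{\rm sc}\to G$, this map is a retract of the sum of the maps
\[H^*(L_i,V_R)_{\leq h}\otimes_R\wt R\to H^*(L_i,V_{\wt R})_{\leq h}.\]
By Lemma \ref{weights}, both $R$ and $\wt R$ are flat over $R_0$. So both sides of the last map are $H^*(L_i,V_{R_0})_{\leq h}\otimes_{R_0}\wt R$. A retract of an isomorphism is an isomorphism.
\end{proof}

\begin{thm}\label{main}
There is a unique $p$-adic Langlands transfer $\zeta:\wt\D\to\D$. It preserves classical points, and $\wt\D\to\D\times_\W\wt\W$ is finite.
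\end{thm}
\begin{proof}
The map $r$ commutes with $u$, so it induces a map $\wt\cM\to\bigoplus_j\cM_{\wt\W}(K_j)$. This map is injective on stalks by Proposition \ref{split}. With Proposition \ref{basechange} we obtain an $\cH$-equivariant injection
\begin{equation}\label{inj}
\wt\cM\hookrightarrow(\mu\times1)^*\cM .
\end{equation}
Every affinoid open $\wt\Omega\subset\wt\W\times\Gm$ maps into an affinoid open $\Omega\subset\W\times\Gm$. By \eqref{inj}, an element of $\cH\otimes\cO(\Omega)$ that kills $\cM(\Omega)$ also kills $\wt\cM(\wt\Omega)$. So $\lambda$ and $\mu$ induce a homomorphism $\cO(\D|_\Omega)\to\cO(\wt\D|_{\wt\Omega})$. It is the only one compatible with \eqref{squares}, because $\cH$ and $\cO(\Omega)$ generate its source. These homomorphisms therefore glue to a unique transfer. The finiteness holds because $\wt\D$ and $\D\times_\W\wt\W$ are both finite over $\wt\W\times\Gm$.

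The representation $W_\kappa$ restricts to $W_{\mu(\kappa)}$, and Lemma \ref{restrict} holds with these coefficients, as well as with locally algebraic ones. Let $c$ be a classical eigenclass of finite slope, with $j$-component $c_j\neq0$. Then $c_j$ is an eigenvector of $u$ with non-zero eigenvalue, so $U_{t_j}c_j\neq0$. Hence $r_{g_j}U_{t_j}c$ is a non-zero classical eigenclass of level $K_j$ with the required eigenvalues.
\end{proof}

\begin{rem}
One may prefer a single level as the target. After enlarging $S$ we can assume that the $g_j$ are trivial outside $S$. Then $\D$ is a closed subspace of the eigenvariety of level $\bigcap_jK_j$.
\end{rem}

\subsection{The image of the transfer}
Assume that $f$ is injective and that $K=\wt K\cap G(\A_f^p)$. Let $\nu:\wt G\to C=\wt G/G$ be the projection onto the quotient torus.

\begin{defn}
We call $\wt K$ tight if
\[\nu(\wt G(F)_+)\cap\nu(\wt K\wt I)=\nu(Z_{\wt K})\qquad\text{and}\qquad\bar Z_{\wt K}\cap T_0=\bar Z_K .\]
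\end{defn}

\begin{lem}\label{tight}
Let $\wt K'$ be a tame level for $\wt G$. Then $\wt K=\wt K'\cap\nu^{-1}(O)$ is tight for all sufficiently small tame levels $O\subset C(\A_f^p)$. Every tame level for $G$ is of the form $\wt K\cap G(\A_f^p)$ with $\wt K$ tight.
\end{lem}
\begin{proof}
Choose a subtorus $C'\subset\wt Z$ that maps isogenously onto $C$. Choose a subgroup $\Lambda$ of finite index in $C'(F)\cap\wt K'\wt I$ whose closure $\bar\Lambda$ in $C'(F_p)$ is torsion-free. Then $\nu(\Lambda)$ is an arithmetic subgroup of $C(F)$. By Chevalley's theorem \cite{Cv} it contains a congruence subgroup of level prime to $p$. So $C(F)\cap O\,\nu(\wt I)\subset\nu(\Lambda)$ for small $O$.

Let $c\in C(F)\cap\nu(\wt K\wt I)$, and write $c=\nu(a)$ with $a\in\Lambda$. The component of $\nu(a)$ away from $p$ lies in $O$, so $a\in Z_{\wt K}$. This proves the first condition. It also shows that $Z_{\wt K}\subset Z_K\Lambda$, so $\bar Z_{\wt K}\subset\bar Z_K\bar\Lambda$. The group $\bar\Lambda\cap G(F_p)$ is finite and torsion-free, hence trivial. This proves the second condition.

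Given $K$, take $\wt K'_v=K_vZ_v'$ at the finitely many bad places, with $Z'_v\subset C'(F_v)$ compact, open and torsion-free. Take the matching hyperspecial subgroup elsewhere. Then $\wt K'\cap G(\A_f^p)=K$, and the same holds for $\wt K$.
\end{proof}

\begin{thm}\label{image}
If $\wt K$ is tight, then \eqref{inj} is an isomorphism, $\zeta$ is surjective, and $\cO_\D\to\zeta_*\cO_{\wt\D}$ is injective.
\end{thm}
\begin{proof}
We claim that $r_g:C_{[g]}\to C^\bullet({}^gK,V_R)$ is bijective. Given $\phi'$ in the target, we try to define
\[\phi(\gamma xgk)=\gamma k_p^{-1}\phi'(x)\qquad(\gamma\in\wt G(F)_+,\ x\in G(\A_f),\ k\in\wt K\wt I).\]
Suppose that $\gamma xgk=x'g$ with $x'\in G(\A_f)$. Then $\nu(\gamma)=\nu(k)^{-1}$, so $\nu(\gamma)=\nu(a)$ for some $a\in Z_{\wt K}$. Thus $\gamma a^{-1}\in G(F)_+$ and $ak\in KI$. Since $a$ acts trivially on $X$ and on $V_R$, we get $\phi'(x')=\gamma k_p^{-1}\phi'(x)$. So $\phi$ is well defined, which proves the claim.

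It follows that the map in Proposition \ref{split} is bijective, and hence so is \eqref{inj}. By Lemma \ref{weights}, $\mu$ is flat and surjective. By flatness the structure sheaf of $\D\times_\W\wt\W$ acts faithfully on $(\mu\times1)^*\cM=\wt\cM$. So the finite morphism $\wt\D\to\D\times_\W\wt\W$ is injective on structure sheaves, and therefore surjective. Now compose with the faithfully flat projection to $\D$.
\end{proof}

\begin{rem}
In the setting of \cite{Lu} we have $Z_{\wt K}\subset\{\pm1\}\subset G(\Q)$ and $\Q_{>0}\cap\widehat\Z^\times=1$, so every $\wt K$ is tight. By Theorem \ref{image}, the target of any transfer from $\wt\D$ then contains $\D$ as a closed subspace. Moreover $J=\widehat\Z^\times/\Nrd(\wt K\wt I)$, so the $g_j$ can be taken trivial outside the given set $S$. If $\Nrd(\wt K\wt I)=\widehat\Z^\times$, then $\D$ is simply the eigenvariety of level $\wt K\cap G(\A_f^p)$.
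\end{rem}

\section{The transfer for quaternion algebras}

Let $B/F$ be a quaternion algebra split above $p$. Let $\wt G=B^\times$ and $G=\ker(\Nrd)$. At $p$ we use the upper triangular Borel subgroup and $t_0=\diag(p^{-1},p)$. From now on all eigenvarieties carry their reduced structure.

\subsection{Twists}\label{twists}
Let $K$ be any tame level for $G$. We choose $S$ and a tight level $\wt K$ with $\wt K\cap G(\A_f^p)=K$ such that
\[\wt K_v=K_vZ_v\qquad(v\in S,\ v\nmid p)\]
for open subgroups $Z_v\subset\cO_v^\times$ of the centre. The proof of Lemma \ref{tight} gives such a level if we take $O_v=Z_v^2$, with $Z_v$ small, at finitely many places. Put
\[\Gamma_\infty=\A_f^\times\big/\,\overline{F_+^\times\Nrd(\wt K)},\]
where $F_+^\times=\Nrd(\wt G(F)_+)$ is the group of totally positive elements.

Let $\chi$ be a continuous character of $\Gamma_\infty$. Multiplying cochains by $\chi\circ\Nrd$ shifts the weight, and it multiplies the eigenvalue of the Hecke operator of an element $a$ by $\chi(\Nrd a)$. This defines an automorphism $x\mapsto\chi x$ of $\wt\D$, and $\zeta(\chi x)=\zeta(x)$.

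Translation by the centre defines a continuous character $\beta:\A_f^\times/F^\times\to\cO(\wt\D)^\times$. Indeed the translations lie in the Hecke algebra, because $\A_f^\times$ is generated by $F^\times$, $F_p^\times$, the central elements of $\wt K$ and the uniformizers outside $S$.

Choose an open subgroup $Z_p=\prod_{v\mid p}Z_v$ of $\prod_{v\mid p}\cO_v^\times$ whose image in $\Gamma_\infty$ is torsion-free. Let $\wt\W^\circ\subset\wt\W$ be the space of weights that are trivial on $Z_p$. Let $\wt\D^\circ$ be its reduced preimage, which is the locus where $\beta|_{Z_p}=1$. On $\wt\D^\circ$ the character $\beta$ factors through a finite group, so its values are locally constant functions. Let $\Gamma$ be the finite quotient of $\Gamma_\infty$ by the image of $Z_p^2$. Its character group $H$ acts on $\wt\D^\circ$.

\begin{lem}\label{slice}
The morphism $\wt\W^\circ\to\W$ is finite \'etale, and $\zeta:\wt\D^\circ\to\D$ is finite and surjective.
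\end{lem}
\begin{proof}
The map $T_0/\bar Z_K\to\wt T_0/Z_p\bar Z_{\wt K}$ has finite kernel and cokernel. This gives the first assertion, and with Theorem \ref{main} the finiteness of $\zeta$.

By Theorem \ref{image} it remains to twist a given $x\in\wt\D$ into $\wt\D^\circ$. By tightness, the kernel of $Z_p\to\Gamma_\infty$ lies in the closure of $F_+^\times\cap\Nrd(\wt K\wt I)=Z_{\wt K}^2$, on which $\beta_x$ is trivial. So $\beta_x|_{Z_p}$ factors through a torsion-free open subgroup of $\Gamma_\infty$. It has a square root there, which we extend to a character $\chi$ of $\Gamma_\infty$. Then $\chi^{-1}x\in\wt\D^\circ$.
\end{proof}

Henceforth $\zeta$ denotes this finite morphism, and we regard $\cO_\D$ as a subsheaf of $\zeta_*\cO_{\wt\D^\circ}$. Let $\bar\zeta:\cQ=\wt\D^\circ/H\to\D$ be the induced morphism.

\subsection{Galois representations and local rings}\label{galois}
Let $T_v,S_v$ be the standard Hecke operators at $v\notin S$, and let $q_v$ be the size of the residue field. We assume:
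\begin{itemize}
\item[(G)] There is a continuous two-dimensional pseudo-representation $\tau:G_{F,S}\to\cO(\wt\D^\circ)$, with determinant $d$, such that $\tau(\mathrm{Frob}_v)=T_v$ and $d(\mathrm{Frob}_v)=q_vS_v$ for all $v\notin S$.
\end{itemize}
For totally definite $B$ this is recalled in Section \ref{definite}. For $B=M_2(F)$, with $F$ totally real or CM, it is \cite[Theorem B]{JN1}. In that case we use distributions, as in Remark \ref{dual}, and take $S$ as large as is required there.

We have $d=\beta\epsilon^{-1}$. Let $\rho_x$ be the semisimple representation with trace $\tau_x$. The operators $U_t$ define a character $\theta:\wt T(F_p)\to\cO(\wt\D^\circ)^\times$, which determines the weight. For $a\in F_p^\times$ put
\[\delta(a)=\theta(\diag(1,a)),\qquad\xi(a)=\delta(a)^2/d(a)=\epsilon(a)\,\theta(\diag(a^{-1},a)).\]
As $\theta(\diag(a,a))=\beta(a)$, a point $x$ is determined by $(\rho_x,\delta_x)$, and $\hO_x:=\hO_{\wt\D^\circ,x}$ is topologically generated by the values of $\tau$ and $\delta$. Twisting is given by $\chi\cdot(\rho,\delta)=(\rho\otimes\chi,\delta\chi_p)$.

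The image of $\lambda_v$ is generated by $T_v^2/S_v$ \cite[\S2.2.1]{Lu}. Over an affinoid, $\cO_\D$ is a closed submodule of $\zeta_*\cO_{\wt\D^\circ}$. So by Chebotarev's theorem $\tau(g)^2/d(g)\in\cO(\D)$ for all $g\in G_{F,S}$. These functions and the values of $\xi$ separate the points of $\D$ and topologically generate its completed local rings.

By class field theory, $\Gamma$ is the quotient of $G_{F,S}^{\rm ab}$ by the image of $\prod_{v\in S}Z_v^2$. A \emph{monomial} is a function
\[m=\tau(g_1)\cdots\tau(g_r)\,d(g_0),\]
and its \emph{degree} is the class of $g_1\cdots g_rg_0^2$ in $\Gamma$. Thus $m(\chi x)=\chi(\deg m)\,m(x)$.

\begin{lem}\label{monomial}
Every monomial of trivial degree lies in $\cO(\D)$.
\end{lem}
\begin{proof}
As $\tau(1)=2$, we may assume $r\geq1$. On $\prod_{v\in S}Z_v$ the character $d$ equals $\epsilon^{-1}$, whose values are constants. So we may modify $g_0$, at the cost of a constant factor, so that $c=g_1\cdots g_rg_0^2$ lies in the closure of the commutator subgroup. By continuity in $g_1$ we may assume that $c=\prod_i[a_i,b_i]$ is a finite product of commutators.

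Substitute $g_1=c\,(g_2\cdots g_rg_0^2)^{-1}$. Then $m(x)$ is the value at the matrices
\[\rho_x(g_0),\ \rho_x(g_2),\dots,\rho_x(g_r),\ \rho_x(a_i),\ \rho_x(b_i)\]
of a regular function on a power of $\GL_2$. This function is invariant under simultaneous conjugation and under scaling each variable. It is therefore a conjugation invariant function on a power of $\PGL_2=\SO_3$. It is also invariant under $\mathrm O_3=\SO_3\times\{\pm1\}$.

The $\mathrm O_3$-invariants of tuples of matrices are generated by the traces of words in the matrices and their transposes \cite[Theorem 7.1]{Pr}. By reductivity the same holds on powers of $\SO_3$, where the transpose is the inverse. The trace in $\SO_3$ of the image of $w\in\GL_2$ is $\operatorname{tr}(w)^2/\det(w)-1$. So our function is a polynomial in such expressions. By linear algebra the coefficients can be taken in $\Q$. Hence $m$ agrees at every point with a fixed polynomial in functions $\tau(g)^2/d(g)$. As $\wt\D^\circ$ is reduced, the two are equal.
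\end{proof}

\begin{thm}\label{local}
Assume {\rm(G)}. Let $x=(\rho,\delta_x)\in\wt\D^\circ$ and $y=\zeta(x)$. Let $P$ be the set of points $(\rho,\delta_x\eta)\in\wt\D^\circ$ with $\eta^2=1$, and let $H_\rho=\{\chi\in H:\rho\otimes\chi\cong\rho\}$. Let $A^\flat\subset\prod_{x'\in P}\hO_{x'}$ be the closed $E$-subalgebra generated by the values of $\tau$ and $\delta^2$. Then:
\begin{enumerate}
\item $\zeta^{-1}(y)=H\cdot P$;
\item $\hO_{\D,y}=(A^\flat)^{H_\rho}$;
\item $A^\flat$ is local, and $A^\flat\to\hO_{x'}$ is surjective for every $x'\in P$.
\end{enumerate}
If $P=\{x\}$, then $\bar\zeta$ is an isomorphism over a neighbourhood of $y$.
\end{thm}
\begin{proof}
(1) The set $P$ consists exactly of the points above $y$ with Galois representation $\rho$. Let $x'$ be any point above $y$, and put $N=|\Gamma|$. By Lemma \ref{monomial}, monomials of trivial degree take the same value at $x$ and $x'$. Applying this to $m^N$, we see that $m(x)=0$ if and only if $m(x')=0$.

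The degrees of the monomials with $m(x)\neq0$ form a subgroup of $\Gamma$. If $m$ and $m'$ are two such monomials of the same degree, then $m'm^{N-1}$ and $m^N$ have trivial degree, so $m'(x')/m'(x)=m(x')/m(x)$. Thus $\deg m\mapsto m(x')/m(x)$ is a character of this subgroup. Extend it to $\chi\in H$. Then $\tau_{x'}=\chi\tau_x$, and hence $\chi^{-1}x'\in P$.

(2) Put $A'=\hO_{\D,y}$. It is a subring of the finite $A'$-algebra $\prod_{\zeta(x')=y}\hO_{x'}$. Let $A$ be the $A'$-subalgebra spanned by the monomials. These are eigenvectors for $H$, so $A^H=A'$ by Lemma \ref{monomial}.

As $A'$ is complete, $A$ is a product of local rings. The factors correspond to the distinct representations $\rho_{x'}$ with $\zeta(x')=y$, and by (1) they are permuted transitively by $H$. The factor of $\rho$ is the image of $A$ in $\prod_{x'\in P}\hO_{x'}$. This image is closed, and it equals $A^\flat$, because there $d$ is constant and $A'$ is topologically generated by the values of $\tau^2/d$ and $\delta^2/d$. Hence $A'=A^H=(A^\flat)^{H_\rho}$.

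(3) We have just seen that $A^\flat$ is complete and local. Its image in $\hO_{x'}$ contains the unit $\delta(a)^2$ and has residue field $E$. By Hensel's lemma it contains $\delta(a)$. So it contains a set of topological generators.

If $P=\{x\}$, then $H_\rho$ is the stabilizer of $x$. There is then a single point of $\cQ$ above $y$, and its completed local ring is $\hO_x^{H_\rho}=\hO_{\D,y}$. As $\bar\zeta$ is finite, the last assertion follows.
\end{proof}

\subsection{Definite quaternion algebras}\label{definite}
Now let $B$ be totally definite, and use the function modules $V_R$. Then $\wt\D^\circ$ comes from Buzzard's machine \cite{Bu} over $\wt\W^\circ$. So $\wt\D^\circ$ and $\D$ are equidimensional of dimension $[F:\Q]$, and their weight maps have discrete fibres.

Every component of $\wt\W^\circ$ contains a character of finite order, and $\wt\W^\circ$ contains the algebraic characters $\diag(a,b)\mapsto\prod_\sigma\sigma(a/b)^{k_\sigma}$. Forms of locally algebraic weight and small slope are classical \cite[\S3.9]{Lo}. By the argument of \cite[\S6.4.5]{Ch}, the classical points attached to infinite-dimensional automorphic representations therefore form a Zariski-dense accumulation subset of $\wt\D^\circ$. Hypothesis (G) follows by \cite[Proposition 7.1.1]{Ch}.

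For $v\mid p$, let $D_v(\rho)$ be the $(\varphi,\Gamma)$-module of $\rho|_{G_{F_v}}$ over the Robba ring $\cR$. A subscript $v$ on a character denotes restriction to $F_v^\times$, and $\sigma$ runs over the embeddings $F_v\to E$. We use two facts from \cite[\S\S4.4 and 6.2]{KPX}.
\begin{itemize}
\item The cohomology of a family of $(\varphi,\Gamma)$-modules over an affinoid is a perfect complex in degrees $0,1,2$, and it commutes with base change.
\item Every module of rank one over $E$ is of the form $\cR(\alpha)$. The space $\Hom(\cR(\alpha'),\cR(\alpha))$ is a line if $\alpha'/\alpha=\prod\sigma^{n_\sigma}$ with integers $n_\sigma\geq0$, and it is zero otherwise.
\end{itemize}
The next statement is the standard interpolation of periods, which goes back to Kisin \cite{Ki}.

\begin{prop}\label{periods}
Let $x\in\wt\D^\circ$ and $v\mid p$.
\begin{enumerate}
\item We have $\Hom(\cR(\delta_{x,v}),D_v(\rho_x))\neq0$.
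\item Suppose that this space is a line and that $\rho_x$ is irreducible. Let $A$ be an Artinian quotient of $\hO_x$, with deformations $\rho_A$ and $\delta_A$. Then every element of the line lifts to a map $\cR_A(\delta_{A,v})\to D_v(\rho_A)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Consider a classical point $z$ given by an infinite-dimensional $\pi$ of weight $(k_{1,\sigma}\geq k_{2,\sigma})_\sigma$ and a character $(\chi_1,\chi_2)$ in the normalized Jacquet module of $\pi_v$. From \eqref{hecke} we get
\begin{equation}\label{classical}
\delta_{z,v}=\chi_2|\cdot|^{-1/2}\prod_\sigma\sigma^{-k_{2,\sigma}},\qquad
\xi_{z,v}=\chi_2\chi_1^{-1}\prod_\sigma\sigma^{k_{1,\sigma}-k_{2,\sigma}+1}.
\end{equation}
By local-global compatibility \cite{Sk}, $D_{\rm cris}(D_v(\rho_z)(\delta_{z,v}^{-1}))^{\varphi=1}$ is non-zero. It lies in $\mathrm{Fil}^0$, because the filtration jumps at $0$ and at $k_{1,\sigma}-k_{2,\sigma}+1$. This proves (1) at $z$.

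An arbitrary $x$ lies on an irreducible component $Y$ of some affinoid open in which such points are dense \cite[\S7.2]{BC}. There is a proper, surjective, generically finite morphism $Y'\to Y$, with $Y'$ reduced and irreducible, over which $\tau$ is the trace of a representation on a vector bundle \cite[Lemmas 7.8.11 and 3.4.2]{BC}. By the first fact above, the locus in $Y'$ where the Hom space is non-zero is closed. So it is all of $Y'$. The fibre at a point above $x$ has semisimplification $\rho_x$, and non-vanishing passes to the semisimplification.

(2) Near $x$, the function $\tau$ is the trace of a family of irreducible representations. After shrinking the neighbourhood, the cohomology of $D_v(\rho)(\delta_v^{-1})$ is computed by a complex $P^0\to P^1\to P^2$ of free modules with $P^0$ of rank one. By (1) the first differential vanishes at every point. It is therefore zero, as the base is reduced. So $H^0=P^0$, compatibly with base change.
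\end{proof}

\begin{lem}\label{wedge}
Suppose that $x=(\rho,\delta_x)$ and $(\rho,\delta_x\eta)$ are points of $\wt\D^\circ$, with $\eta^2=1$ and $\eta_v\neq1$. Then any two non-zero maps
\[\cR(\delta_{x,v})\to D_v(\rho),\qquad\cR(\delta_{x,v}\eta_v)\to D_v(\rho)\]
have non-zero exterior product, and each is unique up to a scalar. Moreover $\xi_{x,v}=\eta_v\prod\sigma^{n_\sigma}$ with integers $n_\sigma\geq0$.
\end{lem}
\begin{proof}
Such maps exist by Proposition \ref{periods}. If their exterior product vanished, they would factor through the same saturated submodule of rank one. Then $\eta_v$ would be algebraic, which it is not. So the product is a non-zero element of $\Hom(\cR(\delta_{x,v}^2\eta_v),\cR(d_{x,v}))$, and this gives the formula for $\xi_{x,v}$. Taking the product with one fixed map embeds the other Hom space into this line, which gives the uniqueness.
\end{proof}

Let $\mathcal Z\subset\D$ be the set of points at which, for some $v\mid p$, we have $\xi_v=\eta_v\prod\sigma^{n_\sigma}$ with $\eta_v$ of order two and all $n_\sigma\geq0$.

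\begin{thm}\label{birational}
The set $\mathcal Z$ is analytic, of codimension at least $\min_{v\mid p}[F_v:\Q_p]$, and $\bar\zeta$ is an isomorphism over $\D\setminus\mathcal Z$. In particular $\cQ$ and $\D$ have the same normalization.
\end{thm}
\begin{proof}
On an affinoid the valuation of $\xi_v(p)$ is bounded, so only finitely many pairs $(\eta_v,(n_\sigma))$ occur. Each pair cuts out an analytic subset on which the weight at $v$ is constant, and this subset has codimension at least $[F_v:\Q_p]$. Outside $\mathcal Z$ we have $|P|=1$ by Lemma \ref{wedge}. Now apply Theorem \ref{local}.
\end{proof}

\begin{rem}\label{torus}
There is no such theorem for arbitrary $G\subset\wt G$. Let $p$ be odd, let $L=\Q(\zeta_8)$, and let $G$ be the norm one torus in $\wt G=\operatorname{Res}_{L/\Q}\Gm$. Weak approximation fails for $G$ at $2$ (see \cite{Sa}). So $G(\A_f)/G(\Q)$ has a non-trivial character of finite order whose local components away from $2$ are trivial. Extend it to a Hecke character $\vartheta$ of $L$ of finite order. The points $x$ of $\wt\D$ are $p$-adic Hecke characters of $L$. If the level is small, then $x$ and $x\vartheta$ have the same image for every $x$, although $\vartheta$ does not factor through the norm.
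\end{rem}

\section{A special case: definite quaternion algebras over $\Q$}

Let $F=\Q$ and let $B$ be definite. Call $x\in\wt\D^\circ$ \emph{of type $(\eta,n)$} if $\xi_x(a)=\eta(a)a^n$ for all $a\in\Q_p^\times$, where $\eta$ has order two and $n\geq0$. The type is determined by $x$. So by Lemma \ref{wedge} the set $P$ is either $\{x\}$ or $\{x,x'\}$. In the second case $x$ has some type $(\eta,n)$, and $x'=(\rho_x,\delta_x\eta)$. We treat the cases $n\geq1$ and $n=0$ in turn.

\begin{lem}\label{etale}
Let $x$ be of type $(\eta,n)$ with $n\geq1$. Then $x$ is a twist of a classical point attached to an automorphic representation $\pi$ with $\pi_p\cong\Ind(\chi,\chi\eta)$. The representation $\rho_x$ is irreducible, and $\wt\D^\circ\to\W$ is \'etale at $x$.
\end{lem}
\begin{proof}
Every character of $\Z_p^\times$ extends to a character of $\Gamma_\infty$ unramified outside $p$. Let $z$ be a point with $\xi_z(a)=\eta(a)a^m$ on $\Z_p^\times$, where $m\geq1$. Twisting by such a character moves $z$ to the weight $(\eta a^{m-1},1)$. The eigenvalue of $u$ is $\xi_z(p)$. If its valuation is less than $2m$, then the generalized eigenspace is classical \cite[Theorem 3.9.6]{Lo}. We write $\pi_z$ for the resulting automorphic representation and put $e(z)=\dim(\pi_{z,f}^p)^{\wt K}$. The generalized eigenspace has dimension at least $e(z)$.

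This applies to $x$, whose slope is $n$. Put $\pi=\pi_x$. By \eqref{classical} we have $\pi_p\cong\Ind(\chi,\chi\eta)$. So $\pi$ is infinite-dimensional and corresponds to a cusp form, and $\rho_x$ is irreducible. The two characters in the Jacquet module of $\pi_p$ are distinct. By strong multiplicity one, the generalized eigenspace at $x$ has dimension exactly $e(x)$.

Choose a small connected affinoid neighbourhood $Y$ of $x$ that is finite and flat over a disc $U\subset\wt\W^\circ$, such that $x$ is the only point of $Y$ of its weight. The corresponding module of forms is free over $\cO(U)$, of rank $e(x)$. The slope is bounded on $Y$. So there are infinitely many weights in $U$ such that every point $z\in Y$ above them is as in the first paragraph, with $m\geq2$. We claim that $e(z)\geq e(x)$ for these $z$, if $Y$ is small enough.

Let $l\in S$ with $l\neq p$. An element $g$ of the inertia group at $l$ has roots of unity as eigenvalues at every point. So $\tau(g)$ takes only countably many values, and hence is constant on $Y$. By local-global compatibility, $\pi_{z,l}$ and $\pi_l$ lie in the same Bernstein component.

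If $B$ ramifies at $l$, or if the component is supercuspidal, they are unramified twists of each other, and their $\wt K_l$-invariants have equal dimension. In the remaining components, all fully induced representations have invariants of the same dimension. The same holds for the twists of the Steinberg representation, and their dimension is at most that of the induced ones. So we need only exclude that $\pi_l$ is fully induced while $\pi_{z,l}$ is a twist of Steinberg. In that case, for a Frobenius lift $\phi$, the function $\tau(\phi)^2/d(\phi)$ equals $(l+1)^2/l$ at $z$ but not at $x$. This cannot happen if $Y$ is small. The claim follows.

Hence infinitely many fibres of $Y\to U$ consist of a single geometric point. As $Y$ is reduced, this finite flat morphism has degree one. We conclude by Lemma \ref{slice}.
\end{proof}

\begin{lem}\label{weightone}
Let $x$ be of type $(\eta,0)$, and suppose that $|P|=2$. Then $\rho_x$ is a twist of the representation attached to a classical cusp form of weight one. In particular it is irreducible, with finite projective image.
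\end{lem}
\begin{proof}
As $n=0$, the exterior product in Lemma \ref{wedge} is an isomorphism. So $\rho_x|_{G_{\Q_p}}\cong\delta_x\oplus\delta_x\eta$. Let $\mathcal C$ be an irreducible component of $\wt\D^\circ$ through $x$.

Suppose that $\rho_x=\psi_1\oplus\psi_2$. Then $\psi_1/\psi_2$ equals $\eta$ on $G_{\Q_p}$, so it has finite order. Let $q$ be a prime at which $B$ ramifies, and let $\phi$ be a Frobenius lift at $q$. At the classical points $z$ of our dense set, $\rho_z|_{G_{\Q_q}}$ is of Steinberg type or irreducible. One of the two cases occurs on a dense subset of $\mathcal C$.

In the first case $\tau(\phi)^2/d(\phi)=(q+1)^2/q$ on $\mathcal C$. So $(\psi_1/\psi_2)(\phi)=q^{\pm1}$, which is absurd. In the second case the irreducible representations $\rho_z|_{G_{\Q_q}}$ have the same restriction to inertia and the same determinant, so they fall into at most two isomorphism classes. Then $\tau|_{G_{\Q_q}}$ is constant on $\mathcal C$, and $\rho_x|_{G_{\Q_q}}$ is irreducible. This is again a contradiction, so $\rho_x$ is irreducible.

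The closure of $\Z_p[T_l,S_l:l\notin S]$ in $\cO(\mathcal C)$ is compact (cf.\ \cite[\S3.1.3]{Lu}), and it embeds into the product of the residue fields at the classical points. By the Jacquet--Langlands correspondence it is thus a quotient of the Hecke algebra of the completed cohomology of modular curves of some tame level. In other words $\rho_x$ is pro-modular. So is its twist by $(\delta_x|_{\Z_p^\times})^{-1}$, which is Hodge--Tate at $p$ with weights $0,0$. By Pan's theorem \cite[Theorem 1.0.4]{Pa}, an irreducible pro-modular representation that is Hodge--Tate with weights $0,0$ comes from a classical form of weight one.
\end{proof}

\begin{prop}\label{transversal}
If $P=\{x,x'\}$ has two elements, then $A^\flat=\hO_x\times_E\hO_{x'}$.
\end{prop}
\begin{proof}
By Theorem \ref{local}(3), $A^\flat=\hO_x\times_Q\hO_{x'}$ for a non-zero common quotient $Q$. Suppose that $Q\neq E$, and choose a surjection $Q\to A=E[\varepsilon]/(\varepsilon^2)$. Let $(\eta,n)$ be the type of $x$.

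The representation $\rho=\rho_x$ is irreducible by the two lemmas, so its deformations are determined by their traces. Hence $x$ and $x'$ give the same deformation $\rho_A$, which has constant determinant. Their characters have the same square, so they are $\delta_A$ and $\delta_A\eta$. Write
\[\xi_A(a)=\eta(a)\,a^n\,(1+\varepsilon c(a)),\]
with $c:\Q_p^\times\to E$ additive.

By Lemma \ref{wedge} and Proposition \ref{periods}(2), the two maps into $D_p(\rho)$ lift to $A$. Their exterior product gives a map $\cR_A(\xi_A\eta)\to\cR_A$ that is non-zero modulo $\varepsilon$. After scaling, it sends the standard basis vector to $t^n+\varepsilon b$, where $b\in\cR$ and $t$ is the usual period. Equivariance for the action $[a]$ of $a\in\Z_p^\times$ reads
\[[a]b-a^nb=a^nc(a)\,t^n .\]
For large $m$, expand $b$ in $(E\otimes\Q_p(\zeta_{p^m}))[[t]]$. An element $a\in1+p^m\Z_p$ fixes the coefficients and sends $t$ to $at$. So the coefficient of $t^n$ on the left vanishes, and $c(a)=0$. Hence $c$ vanishes on $\Z_p^\times$. This says that our non-zero tangent vector at $x$ maps to zero in $\W$. If $n\geq1$, this contradicts Lemma \ref{etale}.

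If $n=0$, the exterior product is an isomorphism, so $\rho_A|_{G_{\Q_p}}\cong\delta_A\oplus\delta_A\eta$. Since $c$ vanishes on $\Z_p^\times$, this deformation is constant on inertia. Let $L$ be the field cut out by $\operatorname{ad}\rho$, which is a number field by Lemma \ref{weightone}. The class of $\rho_A$ in $H^1(G_{\Q,S},\operatorname{ad}^0\rho)$ restricts to a homomorphism $G_L\to\operatorname{ad}^0\rho$ that is unramified above $p$. It is zero, because a $\Z_p$-extension of a number field ramifies above $p$. As restriction to $G_L$ is injective on $H^1$, the deformation $\rho_A$ is constant. Then $\delta_A$ is constant too. So $A^\flat\to A$ has image $E$, which contradicts its surjectivity.
\end{proof}

\begin{thm}\label{nodes}
Let $y\in\D$.
\begin{enumerate}
\item The fibre $\bar\zeta^{-1}(y)$ has one or two points. If it has one, then $\bar\zeta$ is an isomorphism over a neighbourhood of $y$. If it is $\{w,w'\}$ with $w\neq w'$, then
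\[\hO_{\D,y}=\hO_{\cQ,w}\times_E\hO_{\cQ,w'} .\]
\item Let $\pi$ be an algebraic automorphic representation of $\wt G$ of tame level $\wt K$ without complex multiplication. Suppose that $\pi_p\cong\Ind(\chi,\chi\eta)$ with $\eta$ of order two, ramified or not. Then the two refinements of $\pi$ give such a pair $\{w,w'\}$, and $\hO_{\D,y}\cong E[[X,Y]]/(XY)$.
\item Every other fibre with two points comes, up to twist, from the two refinements of a classical cusp form of weight one.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Theorem \ref{local} we may assume that $P=\{x,x'\}$ with $x\neq x'$. Then $\hO_{\D,y}=(\hO_x\times_E\hO_{x'})^{H_\rho}$ by Proposition \ref{transversal}.

Suppose that some element of $H_\rho$ exchanges $x$ and $x'$. Then there is one point of $\cQ$ above $y$, with completed local ring $(\hO_x\times\hO_{x'})^{H_\rho}$. The two residues of an invariant element agree, so this ring is $\hO_{\D,y}$. Otherwise $H_\rho$ fixes both points. Then there are two points above $y$, and the ring of invariants is $\hO_x^{H_\rho}\times_E\hO_{x'}^{H_\rho}$.

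(2) By \eqref{classical} and the proof of Lemma \ref{slice}, the two refinements give, after a common twist, points $(\rho,\delta_x)$ and $(\rho,\delta_x\eta)$ of type $(\eta,n)$ with $n\geq1$. As $H_\rho=1$, they are distinct in $\cQ$. Both are smooth by Lemma \ref{etale}. Now use (1).

(3) Consider a fibre with two points, coming from $P=\{x,x'\}$ of type $(\eta,n)$. If $n=0$, we apply Lemma \ref{weightone}. If $n\geq1$, Lemma \ref{etale} provides $\pi$, and we must show that it has no complex multiplication.

A non-trivial self-twist of $\rho$ is quadratic and unramified outside $S$, so it lies in $H_\rho$. It fixes $x$, since the fibre has two points, so it is trivial on $\Q_p^\times$. Then $\rho$ is induced from a quadratic field in which $p$ splits, and $\rho|_{G_{\Q_p}}=\psi_1\oplus\psi_2$. By Lemma \ref{wedge}, $(\psi_1/\psi_2)(a)=\eta(a)a^k$ for some $k\in\Z$. Galois characters are unitary, so $k=0$. This is impossible, because the Hodge--Tate--Sen weights of $\rho$ differ by $n\geq1$.
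\end{proof}

\begin{rem}
Case (2) does occur. The elliptic curve $X_0(11)$ has no complex multiplication, and $a_{19}=0$. It gives a node on the $19$-adic eigenvariety of the norm one group of the quaternion algebra ramified at $11$ and $\infty$. For the $\SL_2$-eigencurve and unramified $\eta$, the existence of two smooth branches at such a point is \cite[Theorem A(2)]{JL}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BC} J. Bella\"{\i}che and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.
\bibitem{Bu} K. Buzzard, \emph{Eigenvarieties}, in: $L$-functions and Galois representations, LMS Lecture Note Ser. 320 (2007).
\bibitem{Ch} G. Chenevier, \emph{Familles $p$-adiques de formes automorphes pour $\GL_n$}, J. Reine Angew. Math. 570 (2004).
\bibitem{Ch2} G. Chenevier, \emph{On the infinite fern of Galois representations of unitary type}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
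\bibitem{Cv} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951).
\bibitem{De} P. Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, exp. 389 (1971).
\bibitem{Ha} D. Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. 730 (2017).
\bibitem{JL} C. Johansson and J. Ludwig, \emph{Endoscopy on $\SL_2$-eigenvarieties}, arXiv:2205.03103.
\bibitem{JN1} C. Johansson and J. Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory 13 (2019); corrected version, arXiv:1604.07739.
\bibitem{JN2} C. Johansson and J. Newton, \emph{Irreducible components of extended eigenvarieties and interpolating Langlands functoriality}, Math. Res. Lett. 26 (2019).
\bibitem{KPX} K. Kedlaya, J. Pottharst and L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
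\bibitem{Ki} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
\bibitem{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. 31 (1979).
\bibitem{LS} J.-P. Labesse and J. Schwermer, \emph{Central morphisms and cuspidal automorphic representations}, arXiv:1812.03033.
\bibitem{Lo} D. Loeffler, \emph{Overconvergent algebraic automorphic forms}, Proc. Lond. Math. Soc. 102 (2011).
\bibitem{Lu} J. Ludwig, \emph{A $p$-adic Labesse--Langlands transfer}, arXiv:1412.4140.
\bibitem{Lu2} J. Ludwig, \emph{$L$-indistinguishability on eigenvarieties}, arXiv:1508.06187.
\bibitem{Pa} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022); arXiv:2008.07099.
\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).
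\bibitem{Sa} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. 327 (1981).
\bibitem{Sk} C. Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. 14 (2009).
\bibitem{Ur} E. Urban, \emph{Eigenvarieties for reductive groups}, Ann. of Math. 174 (2011).
\end{thebibliography}

\end{document}
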